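\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ttP}{\mathtt P}
\newcommand{\ttE}{\mathtt E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\ei}{\mathsf{ei}}
\newcommand{\es}{\mathsf{es}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
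\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A phase transition for the maximum of BRWRE]{A phase transition for the maximal particle in branching random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximal particle of one-dimensional branching random walk with bounded i.i.d.\ branching rates. Černý and Drewitz proved an invariance principle for it, assuming that its speed $v_0$ exceeds a critical velocity $v_c$. We treat all laws of the environment and show that the invariance principle holds if and only if $v_0\ge v_c$. The same condition characterizes their logarithmic bound on the distance to the front of the parabolic Anderson model. When $v_0<v_c$, the maximum lags behind $v_0t$ by at least a multiple of $t/\ln^2t$, and under any deterministic centering it fluctuates by at least a multiple of $t/\ln^3t$ along a sequence of times. In this regime we determine the maximum almost surely, up to an error $t^{1-\kappa}$, through a first passage problem for local principal eigenvalues. If the largest rate is an isolated atom, both orders are attained and the scaling limits are integrated extremal processes.
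\end{abstract}

\maketitle

\section{Introduction}

The rightmost particle of a homogeneous branching random walk moves linearly in time, with a logarithmic correction first found by Bramson \cite{Br78} for branching Brownian motion. If the branching rates form a random field in space, there is still a linear speed \cite{GF79,CP07}, but the environment creates fluctuations that are much larger than Bramson's correction. For bounded i.i.d.\ rates on $\Z$, Černý and Drewitz \cite{CD20} identified these fluctuations. They showed that the maximum satisfies an invariance principle on the scale $\sqrt t$, and that its median stays within $O(\ln t)$ of the front of the parabolic Anderson model (PAM). An earlier central limit theorem of Nolen \cite{No11} concerns Fisher-KPP fronts that travel faster than the minimal speed.

Both results of \cite{CD20} require that the speed $v_0$ of the maximum be strictly larger than a critical velocity $v_c$. This condition, called (VEL) there, allows one to tilt the underlying walk so that it moves at speed $v_0$. It has remained a hypothesis in most later work: in the continuum theory of Drewitz and Schmitz \cite{DS22} (see also \cite{HRS23}), in the tightness theorem of Černý, Drewitz and Oswald \cite{CDO25}, and in Kriechbaum's determination of the maximum up to a tight error \cite{Kr24}. Recently, Černý and Dalessi \cite{CDa26} proved without (VEL) that the maximum is tight around its quenched median. Their method does not locate this median. Drewitz and Schmitz showed in the continuum that $v_0<v_c$ can occur, and they posed the understanding of this regime as an open problem. We know of no earlier result on the fluctuations of the median when $v_0\le v_c$.

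We show that the conclusions of \cite{CD20} survive at $v_0=v_c$ and fail whenever $v_0<v_c$, and we determine what replaces them. In the second regime the front is driven from behind, by the most fertile island that the population has found so far. That a localized excess of branching can dictate the speed through a principal eigenvalue is known for deterministic media since Lalley and Sellke \cite{LS88}. The ratio of an eigenvalue to a Lyapunov exponent, which gives the speed below, also appears as a bound for transition fronts in almost periodic media \cite{LXZZ26}. In a random medium the best known island keeps changing, and the extreme value statistics of the islands take over from the central limit theorem.

\section{Definition of the model and main results}

Let $\xi=(\xi(x))_{x\in\Z}$ be i.i.d.\ under $\P$, with
\begin{equation}\tag{POT}\label{POT}
0<\ei:=\essinf\xi(0)<\esssup\xi(0)=:\es<\infty .
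\end{equation}
We start with $u_0(x)\in\N_0$ particles at each site $x$, where
\begin{equation}\tag{INI}\label{INI}
\ind_{\{0\}}\le u_0\le C\ind_{-\N_0}\quad\text{for some }C<\infty .
\end{equation}
These are the assumptions of \cite{CD20} other than (VEL), and they are in force throughout. Given $\xi$, the particles perform independent simple random walks with jump rate one, and a particle at $x$ splits in two at rate $\xi(x)$. The quenched law is $\ttP^\xi_{u_0}$, or $\ttP^\xi_x$ for a single initial particle at $x$, and $\bP=\P\times\ttP^\xi_{u_0}$. Let $N(t,x)$ be the number of particles at $x$ at time $t$, and put $N^\ge(t,x)=\sum_{y\ge x}N(t,y)$. The maximum, its quenched median and the hitting times are
\begin{gather*}
M(t)=\max\{x:N(t,x)\ge1\},\qquad m(t)=\sup\{x:\ttP^\xi_{u_0}(M(t)\ge x)\ge1/2\},\\
\tau_y=\inf\{t:N(t,y)\ge1\}.
\end{gather*}
By \cite[Proposition A.3]{CD20}, the limit $\lambda(v)=\lim_{t\to\infty}t^{-1}\ln\ttE^\xi_0[N(t,\lfloor vt\rfloor)]$ is deterministic, linear on an interval $[0,v_c]$ and strictly concave on $(v_c,\infty)$. Its positive zero is $v_0$.

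We shall use a spectral description of these velocities. Let
\[
\cH f(x)=\tfrac12\big(f(x+1)+f(x-1)\big)-f(x)+\xi(x)f(x).
\]
For a finite interval $I\subset\Z$, let $\cH_I$ be the restriction of $\cH$ to $I$ with zero boundary values, and let $\Lambda(I)<\es$ be its largest eigenvalue. The empirical eigenvalue distribution of $\cH_{[1,n]}$ converges a.s.\ to a deterministic law $\nu$ on $[\ei-2,\es]$, the density of states. For $\gamma>0$ put
\[
\mu(\gamma)=\int\ln\big(2|\gamma-E|\big)\,\nu(\dd E),\qquad\psi(\gamma)=\frac{\mu(\gamma)}\gamma .
\]
By the Thouless formula, $\mu(\gamma)$ is the Lyapunov exponent of the equation $\cH h=\gamma h$. We check in Section~\ref{ss:above} that
\begin{equation}\label{vel}
\frac1{v_0}=\max_{\gamma\ge\es}\psi(\gamma),\qquad\frac1{v_c}=\mu'(\es)=\int\frac{\nu(\dd E)}{\es-E},
\end{equation}
where $\mu'(\es)$ is the right derivative. Let $\gamma^*$ be the maximizer. Then $\mu'(\gamma^*)=1/v_0$ if $v_0\ge v_c$, and $\gamma^*=\es$ if $v_0\le v_c$. Each of the cases $v_0>v_c$, $v_0=v_c$ and $v_0<v_c$ occurs for a two-valued environment, see Lemma~\ref{l:example}.

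\subsection{Behavior of the maximally displaced particle}

Our main result is the following dichotomy. Convergence of processes refers to the Skorokhod topology.

\begin{theorem}\label{t:main}
(a) If $v_0\ge v_c$, then the processes
\[
t\mapsto\frac{M(nt)-v_0nt}{\bar\sigma\sqrt n},\qquad n\in\N,
\]
converge in $\bP$-distribution to standard Brownian motion, with $\bar\sigma\in(0,\infty)$ as in \eqref{sigma}.

(b) If $v_0<v_c$, there is $c>0$ such that $\bP$-a.s.\ $M(t)\le v_0t-ct/\ln^2t$ for all large $t$, and such that for every deterministic function $f$,
\[
\limsup_{t\to\infty}\bP\Big(|M(t)-f(t)|\ge\frac{ct}{\ln^3t}\Big)\ge c .
\]
\end{theorem}

For $v_0>v_c$, part (a) is \cite[Theorem 2.1]{CD20}. Our proof treats this case and the critical case together. Part (b) shows that no change of centering can restore a diffusive limit when $v_0<v_c$.

The next theorem describes that regime for every law of the environment. Define the local principal eigenvalues $\Lambda_n(x)=\Lambda([x-\sqrt n,x+\sqrt n])$. For $0\le y\le n$ let
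\begin{equation}\label{Dn}
D_n(y)=\inf\sum_{i=1}^k\psi\Big(\max_{j<i}\Lambda_n(x_j)\Big),
\end{equation}
where the infimum runs over all nearest-neighbor paths $(x_0,\dots,x_k)$ in $[-n,n]$ with $u_0(x_0)>0$ and $x_k=y$. This is the shortest travel time to $y$ for a traveler with speed $\Lambda/\mu(\Lambda)$, where $\Lambda$ is the largest local eigenvalue encountered so far.

\begin{theorem}\label{t:fpp}
If $v_0<v_c$, there is $\kappa>0$ such that $\bP$-a.s., for all large $n$,
\[
\max_{0\le y\le n}|\tau_y-D_n(y)|\le n^{1-\kappa},\qquad\sup_{t\le n/(2v_0)}\big|D_n(M(t)\vee0)-t\big|\le n^{1-\kappa}.
\]
The second bound also holds with $m(t)$ in place of $M(t)$.
\end{theorem}

The limit law now depends on the tail of $\xi(0)$ near $\es$. We compute it when
\begin{equation}\tag{ATOM}\label{ATOM}
\es\text{ is an isolated point of the support of }\xi(0),
\end{equation}
which includes all finitely supported laws. Put
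\[
p=\P(\xi(0)=\es),\qquad l_n=\frac{\ln n}{\ln(1/p)},\qquad a_n=\es-\frac{\pi^2}{2l_n^2},\qquad K=\frac1\es\Big(\frac1{v_0}-\frac1{v_c}\Big).
\]
Let $\beta,\beta'$ be independent, each with the law of $1/(e^{\phi_0(\es)}-1)$ given $\xi(0)<\es$. Here $\phi_0$ is defined in \eqref{phi}, and these variables are bounded. For $\theta\in[0,1]$, let $\Pi_\theta$ be a Poisson process on $(0,\infty)\times\R$ with intensity $\dd x\otimes\mathfrak m_\theta$, where
\[
\mathfrak m_\theta=(1-p)^2\sum_{j\in\Z}p^{\,j-\theta}\,\mathrm{Law}(j-\theta+1+\beta+\beta').
\]
Its extremal process is $Y_\theta(x)=\max\{h:(x',h)\in\Pi_\theta,\ x'\le x\}$.

\begin{theorem}\label{t:atom}
Assume $v_0<v_c$ and \eqref{ATOM}.

(a) $\bP$-a.s., $\;v_0t-M(t)\sim\frac12\pi^2Kv_0^2\,t/l_t^2$ as $t\to\infty$.

(b) Along any sequence $n\to\infty$ with $l_n-\lfloor l_n\rfloor\to\theta$, in $\bP$-distribution,
\[
\bigg(\frac{l_n^3}n\Big(M(nt)-\frac{nt}{\psi(a_n)}\Big)\bigg)_{t\ge0}\longrightarrow\bigg(\pi^2Kv_0\int_0^{v_0t}Y_\theta(x)\,\dd x\bigg)_{t\ge0}.
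\]
\end{theorem}

In particular, neither power of the logarithm in Theorem~\ref{t:main}(b) can be improved.

\subsection{Implications for the PAM and the randomized Fisher-KPP equation}

The function $\ttE^\xi_{u_0}[N(t,x)]$ solves the PAM $\partial_tu=\cH u$. Its front is
\[
\overline m(t)=\sup\{x:\ttE^\xi_{u_0}[N^\ge(t,x)]\ge1/2\}.
\]
By Markov's inequality, $m(t)\le\overline m(t)$. The logarithmic bound of \cite[Theorem 2.4]{CD20} turns out to have the same range of validity as the invariance principle.

\begin{theorem}\label{t:pam}
(a) If $v_0\ge v_c$, there is $C<\infty$ such that $\bP$-a.s., for all large $t$,
\[
\overline m(t)-m(t)\le C\ln t,\qquad|M(t)-m(t)|\le C\ln t .
\]
(b) If $v_0<v_c$, then $\P$-a.s.\ $\limsup_{t\to\infty}(\overline m(t)-m(t))\,t^{-1}\ln^3t>0$.
\end{theorem}

Finally, let $w$ solve the Fisher-KPP equation $\partial_tw=\cH w-\xi w^2$ with $w(0,\cdot)=\ind_{-\N_0}$, and let $\widehat m(t)=\sup\{x:w(t,x)\ge1/2\}$.

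\begin{theorem}\label{t:kpp}
(a) If $v_0\ge v_c$, then $\widehat m$ satisfies the invariance principle of Theorem~\ref{t:main}(a) under $\P$.

(b) If $v_0<v_c$, there is $c>0$ such that $\P$-a.s.\ $\widehat m(t)\le v_0t-ct/\ln^2t$ for all large $t$.
\end{theorem}

For $v_0>v_c$, the central limit theorem for $\widehat m$ is \cite[Theorem 2.9]{CD20}, and a functional version in the continuum is in \cite{DS22}.

\section{Strategy of the proof}

As in \cite{CD20,Kr24}, we work with hitting times and tilted walks. We kill the walk at the left end of each interval that it crosses. Its crossing time is then described by the eigenvalues of that interval, and the tilt can be taken below $\es$. This is set up in Section~\ref{s:tilt}.

For $v_0\ge v_c$ we need a polynomial lower bound on the probability that the tilted hitting times stay above a quenched random barrier. The use of dyadic scales for this problem goes back to \cite{MM18,CD20}. At $v_0=v_c$ the tilt sits at the edge of the spectrum, so that on the whole line it can only be moved in one direction. In Section~\ref{s:gauss} we therefore speed the walk up by a tilt, adjust its speed by a time change, and bound the relative entropy of the result.

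For $v_0<v_c$ the tilted walk is too fast to be realized by a descendant of a single particle. The population first has to grow on an island, at a rate $\gamma$ equal to the island's principal eigenvalue. Growing and then traveling a distance $d$ takes the time $d\psi(\gamma)$. A first moment bound with an increasing tilt shows that nothing is faster. Since $\gamma<\es$ lies inside the spectrum, we need to control the density of states just below $\gamma$, and we do so by inserting a site into an island. This is Section~\ref{s:island}. Section~\ref{s:atom} treats \eqref{ATOM}, and Appendix~\ref{s:app} contains elementary spectral bounds.

We use three known results. Let $X$ be the simple random walk, with law $P_x$ and hitting times $H_y$, and abbreviate $\int_0^S\xi(X_t)\,\dd t$ by $\int_0^S\xi$.

\smallskip\noindent\emph{Moment formulas} (\cite{HR17}, cf.\ \cite[Proposition 3.1]{CD20}). Let $S$ be a finite stopping time and let $g\ge0$ be a functional of the path up to $S$. The sum $Z$ of $g$ over the distinct ancestral lines stopped at $S$ satisfies
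\begin{align}
\ttE^\xi_x[Z]&=E_x\big[e^{\int_0^S\xi}g\big],\label{m1}\\
\ttE^\xi_x[Z^2]&=E_x\big[e^{\int_0^S\xi}g^2\big]+2\int_0^\infty E_x\Big[\xi(X_t)e^{\int_0^t\xi}\,E_x\big[e^{\int_t^S\xi}g\,\big|\,(X_r)_{r\le t}\big]^2;\,t<S\Big]\dd t .\label{m2}
\end{align}

\noindent\emph{Local growth} (\cite[Lemma 6.8]{CD20}). There are $c>0$ and $t_0$ such that
\begin{equation}\label{growth}
\ttP^\xi_x\big(N(t,x)\le e^{ct}\big)\le e^{-ct}\qquad\text{for all }t\ge t_0,\ x\in\Z\text{ and }\xi\in[\ei,\es]^\Z .
\end{equation}
The proof is a comparison with the constant rate $\ei$ and does not involve (VEL).

\smallskip\noindent\emph{Hölder continuity} (Le Page \cite{LP84}; see also the appendix of \cite{CKM87}). For a bounded non-constant i.i.d.\ potential on $\Z$ there are $\delta>0$ and $C<\infty$ such that
\begin{equation}\label{holder}
\nu([E-r,E+r])\le Cr^\delta\qquad\text{for all }E\in\R,\ r>0 .
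\end{equation}

\subsection*{Notational conventions}
Intervals of sites are intersected with $\Z$. The constants $c,C\in(0,\infty)$ depend only on the law of $\xi(0)$ and on \eqref{INI}, unless further parameters are being held fixed. They may change from line to line, while numbered constants do not. We write $\bar\nu(E)=\nu((E,\infty))$, and $N_I(E)$ is the number of eigenvalues of $\cH_I$ above $E$.

Fix $\alpha>0$ with $\P(\xi(0)\le\es-\alpha)>0$, and call $x$ \emph{low} if $\xi(x)\le\es-\alpha$. Put $\rho=1/(1+2\alpha)$. Let $\rho_x=\rho$ if $x$ is low, and $\rho_x=1$ otherwise. The variables
\[
d_x=\min\{k\ge1:x+k\text{ is low}\},\qquad V_x=1+\sum_{y<x}\prod_{y\le z<x}\rho_z,\qquad V_x^+=1+\sum_{y>x}\prod_{x<z\le y}\rho_z
\]
have finite moments of all orders.

\section{Tilted measures and hitting times}\label{s:tilt}

\subsection{Determinants and tilted measures}

Let $I=[a,a')$ and $\gamma>\Lambda(I)$. Writing $E_j$ for the eigenvalues of $\cH_I$, set
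\[
F_I(\gamma)=\ln\det\big(2(\gamma-\cH_I)\big)=\sum_j\ln\big(2(\gamma-E_j)\big),\qquad F_\emptyset=0 .
\]
Put $h(a-1)=0$ and $h(z)=\exp F_{[a,z)}(\gamma)$ for $a\le z\le a'$. Expanding the tridiagonal determinant shows that $\cH h=\gamma h$ on $I$. By the Feynman-Kac formula,
\begin{equation}\label{FK}
E_z\big[e^{\int_0^{H_{a'}}(\xi-\gamma)};\,H_{a'}<H_{a-1}\big]=\exp\big(F_{[a,z)}(\gamma)-F_I(\gamma)\big),\qquad z\in I .
\end{equation}
We define a probability measure on paths from $a$, stopped at $H_{a'}$, by
\[
\frac{\dd Q_I^\gamma}{\dd P_a}=\exp\Big(F_I(\gamma)+\int_0^{H_{a'}}(\xi-\gamma)\Big)\ind_{\{H_{a'}<H_{a-1}\}} .
\]
Under $Q^\gamma_I$, the walk is a Markov chain with rates $h(z\pm1)/(2h(z))$, whose sum is $1+\gamma-\xi(z)$. The sequence $(H_z)_{a\le z\le a'}$ has independent increments. By \eqref{FK}, the Laplace transform of $H_z$ at $\eta\ge0$ is $\exp(F_{[a,z)}(\gamma)-F_{[a,z)}(\gamma+\eta))$. Thus
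\begin{equation}\label{meanvar}
H_z\text{ has mean }F'_{[a,z)}(\gamma)\text{ and variance }-F''_{[a,z)}(\gamma),
\end{equation}
and $H_{a'}$ is a sum of independent exponential variables with rates $\gamma-E_j$. The last fact is classical for birth and death chains \cite{KM59}.

\subsection{Energies above the spectrum}\label{ss:above}

In this subsection $\gamma$ ranges over a fixed bounded subset of $[\es,\infty)$. The ratios $r_z=h(z+1)/h(z)$, with $1/r_{a-1}=0$, satisfy
\begin{equation}\label{ricc}
r_z=2+2(\gamma-\xi(z))-1/r_{z-1},\qquad\text{and hence}\qquad1/\rho_z\le r_z\le C .
\end{equation}
By \eqref{FK}, as $a\to-\infty$, $\ln r_z$ converges to
\begin{equation}\label{phi}
\phi_z(\gamma)=-\ln E_z\big[e^{\int_0^{H_{z+1}}(\xi-\gamma)}\big]\in[\ln(1/\rho_z),C].
\end{equation}
We write $\Phi_I=\sum_{z\in I}\phi_z$. The recursion \eqref{ricc} is a contraction at low sites: changing $\xi$ on $(-\infty,z-k)$, or moving $a$ within $(-\infty,z-k]$, changes $r_z$ by at most
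\begin{equation}\label{contr}
\prod_{z-k\le y<z}\rho_y^2 .
\end{equation}

\begin{lemma}\label{l:green}
(a) For $G=(\gamma-\cH_I)^{-1}$ and $x\in I$,
\[
G(x,x)\le Cd_x,\qquad\sum_yG(x,y)^2\le G(x,x)^2\,(V_x+V_x^+).
\]
(b) If $I=[a,a')$, $J=[a',a'')$ and $d(J)=\min(d_{a'-1},|J|+1)$, then
\[
0\le F_I+F_J-F_{I\cup J}\le\ln(Cd(J)),\qquad0\le F_J-\Phi_J\le\ln(Cd(J)).
\]
\end{lemma}

\begin{proof}
(a) Let $u(y)=G(x,y)/G(x,x)$, extended by zero outside $I=[a,a')$. For $y<x$ in $I$,
\begin{equation}\label{ubound}
u(y)=\prod_{y\le z<x}r_z^{-1}\le\prod_{y\le z<x}\rho_z ,
\end{equation}
and the mirror bound holds for $y>x$. This gives the second claim. Put $d=\min(d_x,a'-x)$. The function $u$ is convex on $[x,a']$, with $u(x)=1$ and $u(x+d)\le\rho$. So
\begin{equation}\label{convex}
u(x+1)\le1-(1-\rho)/d .
\end{equation}
The first claim follows from $1/G(x,x)=\gamma-\xi(x)+1-\frac12(u(x-1)+u(x+1))$.

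(b) Let $u$ belong to the interval $I\cup J$ and the point $x=a'-1$. Expanding the determinant across the bond $\{a'-1,a'\}$ gives $e^{F_{I\cup J}}=e^{F_I+F_J}(1-u(a')/r_{a'-1})$. Now use $r_{a'-1}\ge1$ and \eqref{convex}. The second bound follows as $a\to-\infty$, because $F_{I\cup J}-F_I\to\Phi_J$.
\end{proof}

For $\gamma>\es$ we have $F_{[0,n)}(\gamma)/n\to\mu(\gamma)$, so part (b) gives $\E\phi_0(\gamma)=\mu(\gamma)$. This extends to $\gamma=\es$ by monotone convergence. In particular,
\begin{equation}\label{meanF}
\big|\E F_J(\gamma)-|J|\mu(\gamma)\big|\le C .
\end{equation}
By Lemma~\ref{l:spec}(c), $\mu'$ and $\mu''$ are bounded and continuous on $[\es,\infty)$. The function $L$ of \cite{CD20} is $L(\eta)=-\mu(\es-\eta)$, so \cite[Proposition A.3]{CD20} reads
\[
\lambda(v)=\inf_{\gamma\ge\es}\big(\gamma-v\mu(\gamma)\big),\qquad v_c=1/\mu'(\es).
\]
This proves \eqref{vel}. The statements about $\gamma^*$ follow, since $\gamma^2\psi'(\gamma)=\gamma\mu'(\gamma)-\mu(\gamma)$ decreases strictly to $-\infty$ on $[\es,\infty)$.

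\subsection{From the walk to the branching process}

Let $[x,y)$ be divided into consecutive intervals $I_j$, and let $\gamma>0$ exceed every $\Lambda(I_j)$. Let $Q$ be the law of the walk that crosses these intervals one after the other, independently, according to $Q^\gamma_{I_j}$. Put $\widetilde F(z)=\sum_jF_{I_j\cap[x,z)}(\gamma)$.

\begin{lemma}\label{l:second}
For all $R,T\ge0$,
\[
\ttP^\xi_x(\tau_y\le T)\ge\frac{e^{-R}}{1+2\es T}\,Q\big(H_y\le T,\ \widetilde F(z)-\gamma H_z\le R\text{ for all }z\in[x,y]\big).
\]
\end{lemma}

\begin{proof}
Call the last event $A$. For $t\le H_y$, let $W_t=\exp(\widetilde F(X_t)-\gamma t)$ if the walk has not yet left any $I_j$ to the left, and $W_t=0$ otherwise. Then $W_te^{\int_0^t\xi}$ is the density process of $Q$ with respect to $P_x$. On $A$ we have $W_t\le e^R$ for all $t\le H_y$, because $t\ge H_{X_t}$.

Apply \eqref{m1} and \eqref{m2} with $S=H_y$ and $g=W_S\ind_A$. Put $q_t=Q(A\,|\,(X_r)_{r\le t})$. We get $\ttE^\xi_x[Z]=Q(A)$ and
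\[
\ttE^\xi_x[Z^2]=E_Q[W_S;A]+2\int_0^TE_Q\big[\xi(X_t)W_tq_t^2;\,t<S\big]\dd t\le e^R(1+2\es T)\,Q(A).
\]
Here we used that $q_t>0$ forces $W_t\le e^R$. The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

Let $\tau_y^+=\sup(\{0\}\cup\{t:N(t,y)=0\})$. For $y\ge0$,
\begin{equation}\label{sandwich}
t>\tau_y^+\ \Longrightarrow\ M(t)\ge y\ \Longrightarrow\ t\ge\tau_y .
\end{equation}
Part (a) of the next lemma is the usual amplification argument, cf.\ \cite{McD95,CD20}.

\begin{lemma}\label{l:amp}
(a) If $R\ge1$ and $\ttP_x^\xi(\tau_y\le T)\ge e^{-R}$, then $\ttP^\xi_x(\tau_y>T+CR)\le2e^{-R}$.

(b) For any non-empty initial configuration, $\tau_y^+>\tau_y+r$ has quenched probability at most $Ce^{-cr}$.
\end{lemma}

\begin{proof}
(a) By \eqref{growth}, with probability at least $1-e^{-2R}$ there are at least $e^{2R}$ particles at $x$ at time $CR$. They all fail with probability at most $\exp(-e^R)$.

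(b) By \eqref{growth}, for large $k\in\N$ there are at least $e^{ck}$ particles at $y$ at time $\tau_y+k$, except with probability $e^{-ck}$. Each of them keeps $y$ occupied for one time unit with probability at least $e^{-1}$, independently. Sum the failure probabilities over $k\ge r-1$.
\end{proof}

\section{The Gaussian regime}\label{s:gauss}

In this section $v_0\ge v_c$, so that $\mu(\gamma^*)=\gamma^*/v_0$ and $\mu'(\gamma^*)=1/v_0$. We write $\Phi_n=\Phi_{[0,n)}(\gamma^*)$. The main step is the following bound.

\begin{proposition}\label{p:gauss}
There is $C<\infty$ such that for all large $n$, with $\P$-probability at least $1-n^{-2}$,
\[
\ttP^\xi_0\big(\tau_n>\Phi_n/\gamma^*+C\ln n\big)\le2n^{-2}.
\]
\end{proposition}

\subsection{Good intervals}

Let $I=[a,a+\ell)$ and $F_k=F_{[a,a+k)}$. For an integer $b\in[1,\ell]$ put $\eta=\sqrt{b/\ell}$. We call $I$ \emph{$b$-good} if $d(I)\le C_1b$ and if, for all $k\le\ell$ and $i\in\{1,2,3\}$,
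\begin{equation}\label{good}
\Big|F_k(\gamma^*)-\frac{k\gamma^*}{v_0}\Big|\le C_1\sqrt{b\ell},\qquad\Big|F_k(\gamma^*+i\eta)-F_k(\gamma^*)-\frac{ik\eta}{v_0}\Big|\le C_1b .
\end{equation}
This property depends only on the restriction of $\xi$ to $I$.

\begin{lemma}\label{l:good}
If $C_1$ is large, then $\P(I\text{ is not $b$-good})\le Ce^{-b}$, uniformly in $I$ and $b$.
\end{lemma}

\begin{proof}
The condition on $d(I)$ is a geometric tail bound. Let $\cF_k=\sigma(\xi(z):z<a+k)$. By Lemma~\ref{l:green}(b) and \eqref{meanF}, for $\gamma\in[\gamma^*,\gamma^*+3]$,
\begin{equation}\label{mart}
\E[F_\ell(\gamma)\,|\,\cF_k]-\E F_\ell(\gamma)=F_k(\gamma)-k\mu(\gamma)+O(1),
\end{equation}
with a deterministic bound on the error.

Fix $x=a+k\in I$, and let $G$ be the Green function of $I$ with $\xi(x)$ replaced by $\es$. Lowering $\xi(x)$ from $\es$ to $\es-q$ adds $\ln(1+qG(x,x))$ to $F_\ell(\gamma)$. By Lemma~\ref{l:green}(a), this quantity lies in $[0,\ln(Cd_x)]$, and its derivative in $\gamma$ is bounded in modulus by
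\[
\frac{\sum_yG(x,y)^2}{G(x,x)}\le Cd_x(V_x+V_x^+).
\]
The variables $d_x$ and $V_x^+$ are independent of $\cF_{k+1}$, and $V_x\ge1$ is $\cF_k$-measurable. So the martingale in \eqref{mart} has bounded increments, and Azuma's maximal inequality gives the first bound in \eqref{good}. Moreover, the Doob martingale $\mathcal M_k$ of $F_\ell(\gamma^*+i\eta)-F_\ell(\gamma^*)$, centered so that $\mathcal M_0=0$, satisfies
\[
|\mathcal M_{k+1}-\mathcal M_k|^2\le C\omega_x,\qquad\text{where }\omega_x=\min(1,\eta^2V_x^2).
\]
By Hoeffding's lemma, $\exp(\pm\mathcal M_k-C\sum_{a\le z<a+k}\omega_z)$ are supermartingales. Therefore $\max_k|\mathcal M_k|\le b+C\sum_{z\in I}\omega_z$, except with probability $2e^{-b}$.

To bound this sum, note that $V_{x+1}=1+\rho_xV_x$. Hence $\E[V_{x+1}^2|\cF_k]\le(1-c)V_x^2+C$, and
\[
\E[1+\eta^2V_{x+1}^2\,|\,\cF_k]\le(1+\eta^2V_x^2)\exp(-c\,\omega_x+C\eta^2).
\]
Iterating gives $\E\exp(c\sum_{z\in I}\omega_z)\le Ce^{Cb}$. Thus $\max_k|\mathcal M_k|\le Cb$, except with probability $Ce^{-b}$. The second bound in \eqref{good} now follows from \eqref{mart} and $\mu(\gamma^*+i\eta)-\mu(\gamma^*)=i\eta/v_0+O(\eta^2)$.
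\end{proof}

\subsection{A barrier estimate}

We first steer the walk across one good interval.

\begin{lemma}\label{l:block}
There are $c_1,C_2$ such that the following holds. Let $I=[a,a+\ell)$ be $b$-good with $b\le c_1\ell$, let $|z|\le c_1\ell$, and put $S_k=H_{a+k}-F_k(\gamma^*)/\gamma^*$. Then
\[
Q_I^{\gamma^*}\Big(|S_\ell-z|\le C_2\sqrt\ell,\ \min_{k\le\ell}S_k\ge\min(0,z)-C_2\sqrt{b\ell}\Big)\ge e^{-C(b+z^2/\ell)} .
\]
\end{lemma}

\begin{proof}
Let $\gamma=\gamma^*+2\eta$. Since $F_k$ is concave and $-F_\ell''$ is decreasing, \eqref{good} implies
\[
F_k'(\gamma)=\frac k{v_0}+O(\sqrt{b\ell}),\qquad-F_\ell''(\gamma)\le\frac{2F_\ell(\gamma^*+\eta)-F_\ell(\gamma^*)-F_\ell(\gamma)}{\eta^2}\le3C_1\ell .
\]
Obtain $Q'$ from $Q^\gamma_I$ by multiplying all holding times by
\[
\varsigma=\frac{F_\ell(\gamma^*)/\gamma^*+z}{F'_\ell(\gamma)}=1+\frac{v_0z}\ell+O\big(\sqrt{b/\ell}\big).
\]
For small $c_1$ we have $\varsigma\in[1/2,2]$. By \eqref{meanvar}, under $Q'$ the variable $S_k$ has mean $zk/\ell+O(\sqrt{b\ell})$, while $S_\ell$ has mean exactly $z$ and variance at most $C\ell$. By Kolmogorov's inequality, the event $A$ in the statement has $Q'(A)\ge1/2$ if $C_2$ is large.

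The jump rates under $Q^\gamma_I$ are bounded, so the expected number of jumps is at most $CF'_\ell(\gamma)\le C\ell$. Each holding time contributes $\varsigma-1-\ln\varsigma$ to the relative entropy $\Ent(Q'|Q_I^\gamma)$. Using \eqref{good} again,
\begin{align*}
\Ent(Q'|Q_I^{\gamma^*})&=\Ent(Q'|Q_I^\gamma)+F_\ell(\gamma)-F_\ell(\gamma^*)-2\eta E_{Q'}[H_{a+\ell}]\\
&\le C\ell(\varsigma-1)^2+Cb+2\eta|z|\le C(b+z^2/\ell).
\end{align*}
The claim follows from the entropy inequality $Q'(A)\ln(1/Q_I^{\gamma^*}(A))\le\Ent(Q'|Q_I^{\gamma^*})+\ln2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gauss}]
Let $B$ be a large constant. Divide $[0,n)$ into consecutive intervals $I_1,\dots,I_k$, $k\le3\log_2n$, with lengths
\[
\ell_1=\ell_k=\lceil B\ln n\rceil\le\ell_j,\qquad1/6\le\ell_{j+1}/\ell_j\le6 .
\]
This is achieved by doubling the lengths from both ends, for as long as the remaining middle interval is at least as long as its neighbors.

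Let $b_j$ be the least $b$ for which $I_j$ is $b$-good, and $b_j=\ell_j+1$ if there is none. The $b_j$ are independent, and $\E e^{b_j/2}\le C$ by Lemma~\ref{l:good}. So there is $C_3$, not depending on $B$, such that
\begin{equation}\label{sumb}
\sum_jb_j\le C_3\ln n
\end{equation}
with probability at least $1-n^{-2}$. Assume \eqref{sumb}. For large $B$ we then have $b_j\le c_1\ell_j$, so $I_j$ is $b_j$-good.

Let $Q$ and $\widetilde F$ be as in Lemma~\ref{l:second}, with $\gamma=\gamma^*$. Put $q_j=2C_2\sqrt{b_j\ell_j}$ and $q_0=q_{k+1}=0$. Define target heights $y_j=q_j+q_{j+1}$ for $0\le j\le k$, and the process $\widehat S_x=y_0+H_x-\widetilde F(x)/\gamma^*$. We require that $\widehat S\ge0$ throughout, and that $\widehat S$ be within $q_j/2$ of $y_j$ when $I_j$ has been crossed.

Suppose this holds until the walk enters $I_j$, at height $y$. Then $y\ge q_j$ and $y_j\ge q_j$. By \eqref{sumb}, $z=y_j-y$ satisfies
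\[
z^2\le C\ell_j(b_{j-1}+b_j+b_{j+1})\le c_1^2\ell_j^2
\]
if $B$ is large, where $b_0=b_{k+1}=0$. By Lemma~\ref{l:block}, the requirements on $I_j$ are met with conditional probability at least $\exp(-C(b_{j-1}+b_j+b_{j+1}))$. So they are all met with $Q$-probability at least $n^{-C}$.

Now $y_0,y_k\le C\ln n$, and $\widetilde F(n)\le\Phi_n+\sum_j\ln(Cb_j)\le\Phi_n+C\ln n$ by Lemma~\ref{l:green}(b). Lemma~\ref{l:second} with $R=\gamma^*y_0$ gives $\ttP_0^\xi(\tau_n\le\Phi_n/\gamma^*+C\ln n)\ge n^{-C}$. It remains to apply Lemma~\ref{l:amp}(a).
\end{proof}

\subsection{Proof of part (a) of Theorems \ref{t:main}, \ref{t:pam} and \ref{t:kpp}}

By \eqref{m1}, \eqref{phi} and $\xi\le\gamma^*$,
\begin{equation}\label{first}
\max\big\{\ttP^\xi_{u_0}(\tau_n\le t),\,\ttE^\xi_{u_0}[N^\ge(t,n)]\big\}\le\sum_xu_0(x)e^{\gamma^*t-\Phi_{[x,n)}(\gamma^*)}\le CV_0\,e^{\gamma^*t-\Phi_n}.
\end{equation}
Combine this with Proposition~\ref{p:gauss}, Lemma~\ref{l:amp}(b) and the Borel-Cantelli lemma. We find that $\P$-a.s., for large $n$, with quenched probability at least $1-Cn^{-2}$,
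\[
\Phi_n/\gamma^*-C\ln n\le\tau_n\le\tau_n^+\le\Phi_n/\gamma^*+C\ln n .
\]
Almost surely, for large $n$, every interval $I\subset[0,2n]$ with $|I|\ge C\ln n$ contains at least $c|I|$ low sites, and so $\Phi_I(\gamma^*)\ge c|I|$. Let $\chi(t)=\max\{n:\Phi_n\le\gamma^*t\}$. By the ergodic theorem, $\chi(t)/t\to v_0$. From \eqref{sandwich}, \eqref{first} and $m\le\overline m$ we conclude that, $\bP$-a.s.\ for large $t$, each of $M(t)$, $m(t)$ and $\overline m(t)$ is within $C\ln t$ of $\chi(t)$. This proves Theorem~\ref{t:pam}(a).

As in \cite{CD20}, we now use association. The variables $\phi_z=\phi_z(\gamma^*)$ are bounded, stationary and non-degenerate. They are decreasing functions of $\xi$, hence associated, and their covariances decay exponentially by \eqref{contr}. Therefore
\begin{equation}\label{sigma}
\sigma^2=\Var\phi_0+2\sum_{z\ge1}\Cov(\phi_0,\phi_z)\quad\text{and}\quad\bar\sigma=\frac{\sigma\sqrt{v_0}}{\mu(\gamma^*)}
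\end{equation}
are positive and finite. A stationary associated sequence with $\sigma^2\in(0,\infty)$ satisfies the invariance principle \cite{NW81}. Since
\[
\mu(\gamma^*)\big(\chi(t)-v_0t\big)=-\big(\Phi_{\chi(t)}-\mu(\gamma^*)\chi(t)\big)+O(1),
\]
a time change gives the invariance principle for $\chi$, with constant $\bar\sigma$. Theorem~\ref{t:main}(a) follows.

By \cite[Proposition 7.1]{CD20}, $w(t,x)$ is the $\ttP^\xi_x$-probability that $(-\infty,0]$ is occupied at time $t$. Hence, for $x\ge0$,
\begin{equation}\label{wsand}
\ttP^\xi_x(\tau_0^+<t)\le w(t,x)\le\ttP^\xi_x(\tau_0\le t).
\end{equation}
Let $\check\Phi_x=\sum_{z=1}^x\check\phi_z$, where $\check\phi_z$ is defined as in \eqref{phi} with $\gamma=\gamma^*$ and with $H_{z-1}$ in place of $H_{z+1}$. Apply Proposition~\ref{p:gauss} with $n=x$ to the environment $\xi(x-\cdot)$. The exceptional probabilities are summable in $x$. So a.s., for large $x$, we have $w(t,x)\ge1/2$ if $\gamma^*t\ge\check\Phi_x+C\ln x$. Also $w(t,x)\le e^{\gamma^*t-\check\Phi_x}$ by \eqref{m1}. Thus $\widehat m(t)$ is within $C\ln t$ of $\max\{x:\check\Phi_x\le\gamma^*t\}$. The sequence $(\check\phi_z)$ is stationary and associated, with the same mean and covariances as $(\phi_z)$. This proves Theorem~\ref{t:kpp}(a).\qed

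\section{The island regime}\label{s:island}

From now on $v_0<v_c$. Thus $\psi(\es)=1/v_0$ and $K>0$.

\subsection{The density of states near the edge}

The next lemma says that a noticeably better island is only polynomially rarer than a given one. No regularity of the law of $\xi(0)$ is needed.

\begin{lemma}\label{l:insert}
There is $u_*>0$ such that $u=\bar\nu(E)\in(0,u_*]$ implies $\bar\nu\big(E+\ln^{-6}(1/u)\big)\ge u^7$.
\end{lemma}

\begin{proof}
We take $u$ small, which forces $E\ge\es-\alpha/4$ by Lemma~\ref{l:spec}(c). Let $L=\lceil2/u\rceil$ and $g=\lceil C\ln(1/u)\rceil$. By the same lemma, $\P(\Lambda([1,L])>E)\ge u/2$. If $C$ is large, then with probability at least $u/4$ we have in addition that any $g$ consecutive sites of $[1,L]$ contain a low site.

Let $J=[1,g^3]$. By Lemma~\ref{l:spec}(a), stationarity and a union bound, the following holds with probability at least $u^2/12$: any $g$ consecutive sites of $J$ contain a low site, and
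\[
\Lambda:=\Lambda(J)>E-Cg^{-6}\ge\es-\alpha/2 .
\]
On this event let $f$ be the normalized principal eigenfunction of $\cH_J$. We have $\sum(\xi-\Lambda)f^2=\frac12\sum(\nabla f)^2$, so Lemma~\ref{l:spec}(b) gives
\[
\sum_x(\xi(x)-\Lambda)^+f(x)^2\ge\frac12\sum_x(\nabla f(x))^2+\frac\alpha2\sum_{x\text{ low}}f(x)^2\ge cg^{-2}.
\]
Hence there are a deterministic $x\in J$ and an event $A$ with $\P(A)\ge u^3$ on which
\[
\Lambda>E-Cg^{-6}\qquad\text{and}\qquad(\xi(x)-\Lambda)f(x)^2\ge cg^{-5}.
\]

Insert a new site between $x$ and $x+1$, carrying an independent copy $\xi'$ of $\xi(0)$. The result is an i.i.d.\ environment on $g^3+1$ sites. Extend $f$ by the value $f(x)$ at the new site. This leaves $\sum(\nabla f)^2$ unchanged and at most doubles $\sum f^2$. So on $A\cap\{\xi'\ge\xi(x)\}$ the new principal eigenvalue is at least $\Lambda+cg^{-5}/2$, which exceeds $E+\ln^{-6}(1/u)$.

The variable $U=\P(\xi'\ge\xi(x)\,|\,\xi)$ satisfies $\P(U\le r)\le r$ for all $r \geq 0$. Therefore
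\[
\P(A,\,\xi'\ge\xi(x))=\E[U;A]\ge\P(A)^2/4\ge u^6/4 .
\]
Lemma~\ref{l:spec}(c) now gives $\bar\nu(E+\ln^{-6}(1/u))\ge u^6/(4(g^3+2))\ge u^7$.
\end{proof}

Put $s=n^{-1/100}$. Choose $\gamma_n$ with $\bar\nu(\gamma_n)=n^{-1/5}$, and let $\Gamma_n=[\gamma_n,\es+3s]$. Note that $\gamma_n\to\es$. We regularize $\mu$ and its derivative by
\[
\mu_n(\gamma)=\int\ln\big(2(|\gamma-E|\vee s)\big)\,\nu(\dd E),\qquad\vartheta_n(\gamma)=\int\frac{\nu(\dd E)}{|\gamma-E|\vee s},\qquad\psi_n(\gamma)=\frac{\mu_n(\gamma)}\gamma .
\]

\begin{lemma}\label{l:psi}
Uniformly on $\Gamma_n$, as $n\to\infty$,
\[
\psi_n=\psi+O(s^\delta),\qquad\psi_n=\frac1{v_0}+o(1),\qquad\vartheta_n=\frac1{v_c}+o(1),\qquad\psi_n'=-K+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{holder}, $\mu_n(\gamma)-\mu(\gamma)=\int_0^s\nu([\gamma-r,\gamma+r])\,r^{-1}\dd r=O(s^\delta)$.

Fix a small $r_0>0$. We claim that for large $n$,
\[
\bar\nu(\gamma-r)\le r^2\qquad\text{for all }\gamma\in\Gamma_n,\ r\in[s,r_0].
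\]
Otherwise $u=\bar\nu(\gamma-r)$ lies in $(r^2,u_*]$, and $\ln^{-6}(1/u)\ge r$. Lemma~\ref{l:insert} then gives $\bar\nu(\gamma)\ge r^{14}\ge n^{-0.14}$, which contradicts $\gamma\ge\gamma_n$. Consequently,
\[
\int_{E>\gamma-r_0}\frac{\nu(\dd E)}{(\gamma-E)\vee s}=\frac{\bar\nu(\gamma-r_0)}{r_0}+\int_s^{r_0}\frac{\bar\nu(\gamma-r)}{r^2}\,\dd r\le2r_0 .
\]
This bounds the contribution of $\{E>\gamma-r_0\}$ to both $\vartheta_n(\gamma)$ and $\mu_n'(\gamma)=\int_{|\gamma-E|>s}(\gamma-E)^{-1}\nu(\dd E)$. The remaining contribution converges uniformly to $\int_{E\le\es-r_0}(\es-E)^{-1}\nu(\dd E)$. Letting $r_0\to0$, we see that $\vartheta_n$ and $\mu_n'$ tend uniformly to $1/v_c$. Hence $\mu_n\to\mu(\es)=\es/v_0$, and $\psi_n'=(\mu_n'-\psi_n)/\gamma\to-K$.
\end{proof}

Let $\cG_n$ be the event that $V_{-n}\le n$, that any $C\ln n$ consecutive sites of $[-2n,2n]$ contain a low site, and that
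\begin{equation}\label{dos}
\sup_E\big|N_I(E)-|I|\bar\nu(E)\big|\le C\sqrt{|I|\ln n}\qquad\text{for all intervals }I\subset[-2n,2n].
\end{equation}
Changing one value of $\xi$ changes $N_I(E)$ by at most one. So \eqref{dos} holds with high probability by Lemma~\ref{l:spec}(c) and the bounded differences inequality, applied at the $n$-quantiles of $\nu$ and extended to all $E$ by monotonicity. Altogether, $\P(\cG_n^c)\le Cn^{-2}$ for a suitable choice of the constants.

Assume that $\cG_n$ occurs and that $n$ is large, and let $I\subset[-2n,2n]$. By \eqref{dos} at $E=\gamma_n$ and Lemma~\ref{l:spec}(b),
\begin{equation}\label{window}
\gamma_n\le\Lambda(I)\le\es-c/\ln^2n\qquad\text{if }|I|\ge\sqrt n .
\end{equation}
Now let $\gamma\in\Gamma_n$ with $\gamma\ge\Lambda(I)+s$. The integrands of $\mu_n$ and $\vartheta_n$ have total variation $O(\ln n)$ and $O(1/s)$ on $[\ei-2,\es]$. Integrating \eqref{dos} by parts gives the first two of the bounds
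\begin{equation}\label{Fest}
\big|F_I(\gamma)-|I|\mu_n(\gamma)\big|\le C\sqrt{|I|}\ln^2n,\quad\big|F_I'(\gamma)-|I|\vartheta_n(\gamma)\big|\le n^{0.52},\quad|F_I''(\gamma)|\le Cn^{1.02},
\end{equation}
and the third is $|F_I''|\le|I|/s^2$.

\subsection{Proof of Theorem \ref{t:fpp}}

Let $\tD_n$ be defined as in \eqref{Dn}, with $\psi_n$ in place of $\psi$. We continue to work on $\cG_n$. By \eqref{window} and Lemma~\ref{l:psi}, every step in \eqref{Dn} costs $1/v_0+o(1)$. So minimizing paths to $y$ have at most $y+o(n)$ steps, and
\begin{equation}\label{Dapprox}
\tD_n(y)=y/v_0+o(n),\qquad|\tD_n(y)-D_n(y)|\le Cns^\delta .
\end{equation}
Moreover, $\psi_n$ is decreasing on $\Gamma_n$. Splitting a minimizer at its first visit to $y$, or prolonging a minimizer, shows that for $0\le y\le y'\le n$,
\begin{equation}\label{incr}
(y'-y)\,\psi_n\Big(\max_{-n\le z<y'}\Lambda_n(z)\Big)\le\tD_n(y')-\tD_n(y)\le(y'-y)\,\psi_n\Big(\max_{0\le z\le y}\Lambda_n(z)\Big).
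\end{equation}
We will also use that, by Lemma~\ref{l:spec}(a), every interval $I$ satisfies
\begin{equation}\label{local}
\Lambda(I)\le\max_{z\in I}\Lambda_n(z)+C/n .
\end{equation}

\begin{proposition}\label{p:island}
On $\cG_n$, for large $n$, with $\ttP^\xi_{u_0}$-probability at least $1-n^{-2}$,
\[
\tD_n(y)-Cns\le\tau_y\le\tau_y^+\le\tD_n(y)+Cns\qquad\text{for all }y\in[0,n].
\]
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $\widehat\Lambda(x)$ be $\Lambda_n(x)$ rounded up to a multiple of $s$. Cut a minimizing path for $\tD_n(y)$ at the times when the running maximum of $\widehat\Lambda$ increases. There are at most $C/s$ pieces. Consider a piece from $x$ to $x'$, and put $d=|x'-x|$ and $\gamma=\widehat\Lambda(x)+2s\in\Gamma_n$. The piece costs at least $d\psi_n(\gamma)$. We claim that
\begin{equation}\label{leg}
\ttP^\xi_x\big(\tau_{x'}>d\psi_n(\gamma)+Cds+Cn^{0.6}\big)\le2\exp(-n^{0.6}).
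\end{equation}
Granting this, we follow the descendants of the first particle to complete each piece, and use the strong Markov property. The errors add up to at most $Cns+Cn^{0.6}/s\le Cns$. The bound on $\tau_y^+$ then follows from Lemma~\ref{l:amp}(b) and a union bound over $y$.

To prove \eqref{leg}, assume by symmetry that $x<x'$, and let $I=[x,x')$. Every site of $I$ has $\widehat\Lambda\le\widehat\Lambda(x)$. So $\gamma\ge\Lambda(I)+s$ by \eqref{local}. By \eqref{meanvar}, \eqref{Fest} and Kolmogorov's inequality, with $Q^\gamma_I$-probability at least $1/2$,
\[
|H_z-(z-x)\vartheta_n(\gamma)|\le n^{0.6}\qquad\text{for all }z\in[x,x'].
\]
The number $\omega=\mu_n(\gamma)-\gamma\vartheta_n(\gamma)=\es^2K+o(1)$ is positive. Hence, on this event, $F_{[x,z)}(\gamma)-\gamma H_z\le d\omega+Cn^{0.6}$ for all $z$. Lemma~\ref{l:second} gives
\begin{equation}\label{travel}
\ttP^\xi_x\big(\tau_{x'}\le d\vartheta_n(\gamma)+n^{0.6}\big)\ge\exp(-d\omega-Cn^{0.6}).
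\end{equation}

We compensate for this small probability by first letting the population grow. Let $J=[x-\sqrt n,x+\sqrt n]$, $\Lambda=\Lambda(J)\in[\gamma-3s,\gamma]$ and $T=d\omega/\Lambda$. Let $Z$ count the particles at $x$ at time $T$ whose lines stayed in $J$. The normalized principal eigenfunction $f$ of $\cH_J$ satisfies $f(z\pm1)\le Cf(z)$ for $z\in J$, so $f(x)\ge e^{-C\sqrt n}$. Write $p_t=e^{t\cH_J}$. Then \eqref{m1} and \eqref{m2} give
\begin{gather*}
\ttE^\xi_x[Z]=p_T(x,x)\ge f(x)^2e^{\Lambda T},\\
\ttE^\xi_x[Z^2]\le e^{\Lambda T}+2\es\int_0^T\sum_zp_t(x,z)\,p_{T-t}(z,x)^2\,\dd t\le Ce^{2\Lambda T},
\end{gather*}
because $p_t(x,z)\le e^{\Lambda t}$ and $\sum_zp_t(z,x)^2\le e^{2\Lambda t}$. By the Paley-Zygmund inequality, $Z\ge e^{d\omega-C\sqrt n}$ with probability at least $e^{-C\sqrt n}$. These particles make independent attempts at \eqref{travel}. Since $1-(1-q)^Z\ge\frac12\min(1,Zq)$ for $q\in[0,1]$, we get
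\[
\ttP^\xi_x\big(\tau_{x'}\le T+d\vartheta_n(\gamma)+n^{0.6}\big)\ge\exp(-Cn^{0.6}).
\]
Finally, $T+d\vartheta_n(\gamma)\le d\psi_n(\gamma)+Cds$. So Lemma~\ref{l:amp}(a) yields \eqref{leg}.

\emph{Lower bound.} We first discard the lines that visit $(-\infty,-n]$ and then reach $y$ by time $\tD_n(y)$. By \eqref{m1} and \eqref{phi}, their expected number is at most
\[
C(n+V_{-n})\exp\big(\es\,\tD_n(y)-\Phi_{[-n,y)}(\es)\big).
\]
We have $\es\,\tD_n(y)=y\mu(\es)+o(n)$ by \eqref{Dapprox}. By \eqref{window}, \eqref{Fest} and Lemma~\ref{l:green}(b), also $\Phi_{[-n,y)}(\es)=(n+y)\mu(\es)+o(n)$. So the expected number is at most $e^{-cn}$.

Let $\ell=\lfloor\sqrt n\rfloor$ and $k_0=\lceil2n/\ell\rceil$. Given a line, put $S_0=0$ and let $z_i$ be its position at time $S_i$, where $S_i$ is the first time after $S_{i-1}$ at which it is at distance $\ell$ from $z_{i-1}$. Fix a possible sequence $z_0,\dots,z_k\in[-n,n]$ with $k\le k_0$, and define
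\[
g_i=s+\max_{j<i}\Lambda_n(z_j)\in\Gamma_n,\qquad B_i=-n^{0.8}+\ell\sum_{j=1}^i\psi_n(g_j).
\]
Let $A$ be the event that the walk follows this sequence. Apply \eqref{FK} and \eqref{Fest} in each interval $(z_{i-1}-\ell,z_{i-1}+\ell)$, at energy $g_i$. This gives
\[
E_{z_0}\Big[\exp\Big(\int_0^{S_k}\xi-\sum_{i=1}^kg_i(S_i-S_{i-1})\Big);A\Big]\le\exp\Big(-\ell\sum_{i=1}^k\mu_n(g_i)+Cn^{3/4}\ln^2n\Big).
\]
Suppose that $S_i\ge B_i$ for all $i<k$, but $S_k<B_k$. The $g_i$ are positive and non-decreasing, so summation by parts yields
\begin{align*}
\sum_{i=1}^kg_i(S_i-S_{i-1})&=g_kS_k-\sum_{i=1}^{k-1}(g_{i+1}-g_i)S_i\\
&\le g_kB_k-\sum_{i=1}^{k-1}(g_{i+1}-g_i)B_i=\ell\sum_{i=1}^k\mu_n(g_i)-g_1n^{0.8}.
\end{align*}
By \eqref{m1}, the expected number of lines with this behavior is at most $C\exp(-cn^{0.8})$. There are at most $Cn2^{k_0}$ sequences. Hence, with probability at least $1-\exp(-cn^{0.8})$, every line satisfies $S_k\ge B_k$ for all $k\le k_0$ such that $z_0,\dots,z_k\in[-n,n]$.

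On these events, consider a line that first reaches $y$ at a time $t\le\tD_n(y)$. Until then it stays in $(-n,y]$. Let $k$ be the largest index with $S_k\le t$. Then $k<k_0$, because $B_{k_0}=(2+o(1))n/v_0>t$. So $t\ge B_k$ and $|y-z_k|<\ell$. The path through $z_0,\dots,z_k,y$ with straight segments is admissible in \eqref{Dn}. By Lemma~\ref{l:psi}, each of its steps between $z_{i-1}$ and $z_i$ costs at most $\psi_n(g_i-s)\le\psi_n(g_i)+Cs$. Therefore $\tD_n(y)\le B_k+n^{0.8}+Cns+C\ell\le t+Cns$.
\end{proof}

Theorem~\ref{t:fpp} follows, for any $\kappa<\min(1,\delta)/100$. Indeed, the first bound comes from Proposition~\ref{p:island}, \eqref{Dapprox} and the Borel-Cantelli lemma. For the second, let $t\le n/(2v_0)$. Then $M(t)<n$. By \eqref{sandwich}, $\tau_y\le t\le\tau^+_{y+1}$ if $M(t)=y\ge0$, and $t\le\tau_0^+$ if $M(t)<0$. The increments of $\tD_n$ are bounded by \eqref{incr}, so the claim for $M(t)$ follows. Since the event in Proposition~\ref{p:island} has quenched probability above $1/2$, the same argument applies to $m(t)$.\qed

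\subsection{Proof of part (b) of Theorems \ref{t:main}, \ref{t:pam} and \ref{t:kpp}}

\subsubsection*{The lag}
On $\cG_n$, \eqref{window} and Lemma~\ref{l:psi} give $\tD_n(y)\ge y(1/v_0+c/\ln^2n)$. Theorem~\ref{t:fpp} with $n=\lceil2v_0t\rceil$ then yields $M(t)\le v_0t-ct/\ln^2t$.

Next apply Proposition~\ref{p:island} with $n=y=x$ to a single particle in the environment $\xi(x-\cdot)$. By \eqref{wsand} and the Borel-Cantelli lemma, a.s.\ for large $x$, the inequality $w(t,x)\ge1/2$ forces $t\ge x/v_0+cx/\ln^2x$. This proves Theorem~\ref{t:kpp}(b).

\subsubsection*{The fluctuations}
Let $a(k)$ be the smallest median of $\Lambda([1,k])$. It increases to $\es$, and $a(k)\le\es-c/\ln^2k$ by \eqref{window}. Summing increments over dyadic $k$, we see that for a small $c>0$ there are infinitely many $k=2^j$ with
\begin{equation}\label{jump}
a_+-a_-\ge c/\ln^3k,\qquad\text{where }a_-=a(k),\ a_+=a(2k).
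\end{equation}
Take such a $k$, and let $n=12k$. By \eqref{window}, $a_\pm\in\Gamma_n$. Consider
\[
A_+=\{\Lambda([1,2k])\ge a_+\},\qquad A_-=\{\Lambda([-2n,2n])\le a_-+C/k^2\}.
\]
Then $\P(A_+)\ge1/2$. To bound $\P(A_-)$, cover $[-2n,2n]$ by a bounded number of intervals of length $k$ that overlap by $k/2$. By Harris' inequality, with probability at least $c$ they all have principal eigenvalue at most $a_-$. So $\P(A_-)\ge c$ by Lemma~\ref{l:spec}(a).

Let $t_1=3k/v_0$ and $t_2=6k/v_0$. By Theorem~\ref{t:fpp} and \eqref{Dapprox}, with probability tending to one we have $M(t_1)\ge2k$ and $\tD_n(M(t_2))-\tD_n(M(t_1))=t_2-t_1+O(n^{1-\kappa})$. Then \eqref{incr} and \eqref{local} give
\begin{align*}
M(t_2)-M(t_1)&\ge(t_2-t_1)/\psi_n(a_+)-Cn^{1-\kappa}\quad\text{on }A_+,\\
M(t_2)-M(t_1)&\le(t_2-t_1)/\psi_n(a_-)+Cn^{1-\kappa}\quad\text{on }A_- .
\end{align*}
By \eqref{jump} and Lemma~\ref{l:psi}, the first bound exceeds the second by at least $ck/\ln^3k$. So, whatever $f$ is, one of $M(t_1)-f(t_1)$ and $M(t_2)-f(t_2)$ exceeds $ck/\ln^3k$ in modulus with probability at least $c$. This completes the proof of Theorem~\ref{t:main}(b).

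\subsubsection*{The front of the PAM}
For $k$ as in \eqref{jump}, the event
\[
\Lambda([-2n,-\sqrt k))\le a_-+C/k^2,\qquad\Lambda((\sqrt k,k])\le a_-,\qquad\Lambda((k,3k])\ge a_+
\]
has probability at least $c$. These events are independent along a sparse enough sequence of $k$, so a.s.\ infinitely many of them occur. Also $\P(\Lambda([-2\sqrt k,2\sqrt k])>a_-)\le C/\sqrt k$, because $[1,k]$ contains $c\sqrt k$ disjoint translates of this interval. This bound is summable over dyadic $k$.

Put $y=3k+1$ and $\Lambda=\Lambda([0,y))$. By Lemma~\ref{l:spec}(a), a.s.\ there are infinitely many $k$ for which $\cG_n$ occurs and
\[
\Lambda([-2n,k])\le a_-+C/k,\qquad\Lambda\ge a_+,\qquad\Lambda([-2n,y))\le\Lambda+C/k .
\]
For such $k$, apply \eqref{incr} on $[0,k/2]$ and on $[k/2,y-\sqrt n]$. Together with \eqref{jump}, this gives
\begin{equation}\label{late}
\tD_n(y)\ge y\psi_n(\Lambda)+ck/\ln^3k .
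\end{equation}

The expected number of particles can use the best island from the start. Let $I=[0,y)$, $\gamma=\Lambda+s$ and $t=y\psi_n(\Lambda)+C_4ns$. Under $Q^\gamma_I$, the time $H_y$ is the sum of an exponential variable with rate $s$ and an independent remainder. By \eqref{Fest}, the remainder has mean at most $y/v_c+o(n)$, while $t=y/v_0+o(n)$. So it is at most $t-1$ with probability at least $c$, by Markov's inequality. Hence $Q^\gamma_I(H_y\in[t-1,t])\ge cse^{-st}$. Requiring the walk to stay at $y$ until time $t$, we get from \eqref{m1} and \eqref{Fest} that
\[
\ttE^\xi_0[N(t,y)]\ge cs\exp\big(\gamma t-F_I(\gamma)-st\big)\ge1
\]
if $C_4$ and $k$ are large. Thus $\overline m(t)\ge y$. On the other hand, Theorem~\ref{t:fpp}, \eqref{late} and \eqref{incr} give $m(t)\le y-ck/\ln^3k$. As $t$ is of order $k$, Theorem~\ref{t:pam}(b) follows.\qed

\section{Environments with an isolated atom}\label{s:atom}

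Assume \eqref{ATOM}, and choose $\alpha$ so that every site with $\xi<\es$ is low. Let $\cL(I)$ be the largest number of consecutive sites of $I$ with $\xi=\es$. We use the classical facts \cite{ER70,GSW86} that $\cL([0,n])$ and $\cL([-n,n])$ are a.s.\ asymptotic to $l_n$, and that
\begin{equation}\label{runs}
\sup_n\E\big|\cL([0,n])-l_n\big|<\infty .
\end{equation}
Put $\varepsilon(L)=1-\cos(\pi/L)=\pi^2/(2L^2)+O(L^{-4})$.

\subsection{Eigenvalues of long runs}

That the longest run controls the principal eigenvalue was proved for Bernoulli potentials by Bishop and Wehr \cite{BW12}. We need the following two refinements.

\begin{lemma}\label{l:run}
We have $\es-\Lambda(I)\ge\varepsilon(\cL(I)+C)$. If $\cL(I)\ge1$, then $\es-\Lambda(I)\le\varepsilon(\cL(I)+1)$.
\end{lemma}

\begin{proof}
The second bound follows by restricting to the longest run. For the first, let $L=\cL(I)+1+2b$ with a large constant $b$. Put $f=1$ at the low sites of $I$ and at the two outer neighbors of $I$. Between consecutive such points $x_0<x_1$, put
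\[
f(z)=\frac{\cos\big(\pi(z-\frac{x_0+x_1}2)/L\big)}{\cos\big(\pi(x_1-x_0)/(2L)\big)} .
\]
Then $f>0$, and $\cH f=(\es-\varepsilon(L))f$ at the sites of $I$ that are not low. Next to a low site we have $f\le1+1/b$. So at a low site $\cH f\le\es-\alpha+1/b\le(\es-\varepsilon(L))f$. A positive supersolution bounds the principal eigenvalue from above.
\end{proof}

A \emph{run} is an interval $(x_0,x_1)$ between consecutive low sites. Let $\beta_-=1/(e^{\phi_{x_0}(\es)}-1)$, and let $\beta_+$ be the mirror image of this quantity at $x_1$. The \emph{effective length} of the run is $\Xi=x_1-x_0+\beta_-+\beta_+$.

Fix $R\ge1$ and put $N=\lceil Rn\rceil$. By a union bound, the following event $\mathcal R_n$ has probability tending to one: all runs meeting $[-3N,3N]$ have at most $2l_n$ sites, and no two such runs with at least $0.6\,l_n$ sites each are within distance $n^{0.1}$ of each other.

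\begin{lemma}\label{l:eff}
Assume $\mathcal R_n$. Let $I\subset[-3N,3N]$ have length at most $n^{0.1}$. Suppose that $I$ contains a run of at least $0.9\,l_n$ sites, together with $\ln^2n$ sites on either side of it. Then $\Lambda(I)=\es-\varepsilon(\Xi+o(1))$, uniformly, where $\Xi$ is the effective length of this run.
\end{lemma}

\begin{proof}
Let $I^-=I\cap(-\infty,x_0]$. For $|L-\Xi|\le1$ put $\gamma=\es-\varepsilon(L)$. By Lemma~\ref{l:run},
\[
\es-\Lambda(I^-)\ge\varepsilon(0.6\,l_n+C)\ge2\varepsilon(L).
\]
So the solution $h$ of $\cH h=\gamma h$ started at the left end of $I$ is positive up to $x_0+1$. Moreover $h(x_0)/h(x_0+1)=\frac12G^\gamma(x_0,x_0)$, where $G^\gamma=(\gamma-\cH_{I^-})^{-1}$. By the spectral theorem, \eqref{ubound} and $G^{\es}(x_0,x_0)\le2$,
\[
0\le G^\gamma(x_0,x_0)-G^{\es}(x_0,x_0)\le2\varepsilon(L)\sum_zG^{\es}(x_0,z)^2\le C\varepsilon(L)\,l_n=o(1).
\]
Together with \eqref{contr}, this shows that $h(x_0+1)/h(x_0)=1+1/\beta_-+o(1)$. Hence on $[x_0,x_1]$, $h$ is a positive multiple of $\sin(\pi(z-x_0+\beta_-(L))/L)$, where $\beta_-(L)=\beta_-+o(1)$ is continuous in $L$.

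Likewise, the solution started at the right end of $I$ is a positive multiple of $\sin(\pi(x_1-z+\beta_+(L))/L)$ on $[x_0,x_1]$. By the intermediate value theorem there is $L=\Xi+o(1)$ with $L=x_1-x_0+\beta_-(L)+\beta_+(L)$. For this $L$ the two solutions are proportional. They form a positive eigenfunction of $\cH_I$, which must be the principal one.
\end{proof}

\subsection{Proof of Theorem \ref{t:atom}}

(a) Fix $\epsilon\in(0,1/4)$. By Lemma~\ref{l:run}, a.s.\ both $\max_{|z|\le n}\Lambda_n(z)$ and $\max_{0\le z\le\epsilon n}\Lambda_n(z)$ are $\es-(1+o(1))\pi^2/(2l_n^2)$, and $\es-\Lambda_n(0)\le C/l_n^2$. Apply \eqref{incr} on $[0,\epsilon n]$ and on $[\epsilon n,y]$, use Lemma~\ref{l:psi}, and let $\epsilon\to0$. We obtain
\[
\tD_n(y)=\frac y{v_0}+(1+o(1))\frac{\pi^2Ky}{2l_n^2},\qquad\text{uniformly for }n/4\le y\le n .
\]
The claim follows from Theorem~\ref{t:fpp} with $n=\lceil2v_0t\rceil$.

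(b) \emph{Step 1: the extremal process.} A given site $x_0$ is the left endpoint of a run of exactly $\lfloor l_n\rfloor+j$ sites with probability $(1+o(1))n^{-1}(1-p)^2p^{\,j-\theta}$. Given this event, $(\beta_-,\beta_+)$ has the law of $(\beta,\beta')$. By \eqref{contr}, $\beta_\pm$ are determined up to $o(1)$ by the $\ln^2n$ sites on either side of the run. The expected number of pairs of runs in $[-3N,3N]$ with at least $0.6\,l_n$ sites each, within distance $n^{0.1}$, tends to zero. The Chen-Stein theorem for locally dependent indicators \cite{AGG89} therefore applies. It shows that the points $(x_0/n,\Xi-l_n)$ converge to a Poisson process with intensity $\dd x\otimes\mathfrak m_\theta$, on sets that are bounded in the first coordinate and bounded below in the second.

For $0\le x\le R$, put
\[
Y_n(x)=\frac{l_n^3}{\pi^2}\Big(\max_{0\le z\le nx}\Lambda_N(z)-a_n\Big),
\]
and fix $\epsilon>0$. For bounded $h$ we have $\es-\varepsilon(l_n+h)=a_n+\pi^2(h+o(1))/l_n^3$. Apply Lemma~\ref{l:spec}(a) with $k=\lfloor n^{0.1}/2\rfloor$, and then Lemmas~\ref{l:run} and~\ref{l:eff}. With probability tending to one, for all $x\in[\epsilon,R]$, the value $Y_n(x)$ lies up to $o(1)$ between the maxima of $\Xi-l_n$ over the runs with $x_0\in[0,nx]$ and over those with $x_0\in[-2\sqrt N,nx+2\sqrt N]$. Hence $Y_n\to Y_\theta$ in distribution in $L^1[\epsilon,R]$, and $\sup_{[\epsilon,R]}|Y_n|$ is tight.

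\emph{Step 2: the passage times.} By \eqref{window}, Lemma~\ref{l:run} and $\cL([0,\sqrt N])\sim l_n/2$, we have $a_n\in\Gamma_N$ for large $n$. Put
\[
\Theta_n(x)=\frac{l_n^3}{\pi^2Kn}\Big(nx\,\psi_N(a_n)-\tD_N(\lfloor nx\rfloor)\Big).
\]
On $\cG_N$ a minimizing path to $y$ has at most $y+o(n)$ steps, so it stays to the right of $-o(n)$. By \eqref{runs} and Lemma~\ref{l:run}, with probability tending to one, the maximum of $\Lambda_N$ over $[-o(n),0]$ does not exceed its maximum over $[0,\epsilon n]$. In that case, for $k\ge\epsilon n$, the first step of a minimizer from $k$ to $k+1$ costs exactly $\psi_N(\max_{0\le z\le k}\Lambda_N(z))$. Together with \eqref{incr}, this shows that the increments of $\tD_N$ beyond $\epsilon n$ equal these costs. By Lemma~\ref{l:psi},
\[
\Theta_n(x)-\Theta_n(\epsilon)-\int_\epsilon^xY_n(x')\,\dd x'\longrightarrow0\qquad\text{in probability, uniformly on }[\epsilon,R].
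\]

It remains to control $[0,\epsilon]$. There, \eqref{incr} and Lemma~\ref{l:psi} give
\[
-C\int_0^\epsilon Y_n(x')^-\,\dd x'-o(1)\le\Theta_n(x)\le C\epsilon\,l_n^3\Big(\max_{|z|\le N}\Lambda_N(z)-a_n\Big)^++o(1).
\]
By Lemma~\ref{l:run} and \eqref{runs}, the factor multiplying $\epsilon$ on the right is tight. On the event $\cL([0,\sqrt n])\ge l_n/3$, whose probability tends to one, Lemma~\ref{l:run} gives
\[
Y_n(x')^-\le C\big(l_n-\cL([0,nx'\vee\sqrt n])\big)^+ .
\]
By \eqref{runs}, the right side has mean at most $C(1+|\ln x'|)$. So $\sup_{[0,\epsilon]}|\Theta_n|\to0$ in probability as $n\to\infty$ and then $\epsilon\to0$. Also $Y_\theta$ is integrable at $0$, since $\mathfrak m_\theta((h,\infty))$ is of order $p^h$. We conclude that $\Theta_n\to\int_0^{\cdot}Y_\theta$ in distribution, uniformly on $[0,R]$.

\emph{Step 3: inversion.} Almost surely $\inf_tM(t)>-\infty$, because $\tau_0^+<\infty$. So Theorem~\ref{t:fpp} gives, uniformly in $t\le R/(2v_0)$,
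\[
M(nt)\,\psi_N(a_n)-nt=\frac{\pi^2Kn}{l_n^3}\,\Theta_n\Big(\frac{M(nt)\vee0}n\Big)+O(n^{1-\kappa}),
\]
as well as $M(nt)/n\to v_0t$. By Lemma~\ref{l:psi}, $\psi_N(a_n)=\psi(a_n)+O(n^{-\kappa})\to1/v_0$. Since $R$ is arbitrary, the proof is complete.\qed

\section{Open questions}

\begin{enumerate}
\item For $v_0\ge v_c$ we have only bounded $\overline m(t)-m(t)$ from above. Does $(\overline m(t)-m(t))/\ln t$ converge in probability, also at $v_0=v_c$? For $v_0>v_c$, the results of \cite{Kr24,MM18} suggest a value for the limit.
\item Theorem~\ref{t:fpp} reduces the regime $v_0<v_c$ to the extreme values of local eigenvalues. What are the scaling limits for laws that violate \eqref{ATOM}, such as uniform laws?
\item How wide is the transition zone of $w(t,\cdot)$ when $v_0<v_c$?
\end{enumerate}

\appendix
\section{Auxiliary results}\label{s:app}

\subsection{Bounds on eigenvalues}

The following facts are standard; see, for instance, \cite{BK01} for (a) and for Lifshitz tails. We write $\nabla f(x)=f(x+1)-f(x)$.

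\begin{lemma}\label{l:spec}
(a) For every interval $I$ and every $k\ge1$,
\[
\Lambda(I)\le\max\{\Lambda(J):J\subset I\text{ an interval},\ |J|\le k\}+C/k^2 .
\]
(b) Suppose that any $g$ consecutive sites of $I$ contain a low site. If $f$ is supported in $I$, then $\sum f^2\le Cg^2\big(\sum(\nabla f)^2+\sum_{\text{low}}f^2\big)$. In particular, $\Lambda(I)\le\es-c/g^2$.

(c) For all $E$, $I$ and $L\ge1$, we have $|\E N_I(E)-|I|\bar\nu(E)|\le1$ and
\[
\frac{\P(\Lambda([1,L])>E)}{L+1}\le\bar\nu(E)\le\P(\Lambda([1,L])>E)+\frac1L .
\]
Moreover, $0<\bar\nu(\es-r)\le Ce^{-c/\sqrt r}$ for all $r>0$.
\end{lemma}

\begin{proof}
(a) Let $\chi$ be proportional to $\sin(\pi x/(k+1))$ on $[1,k]$ and zero elsewhere, with $\sum\chi^2=1$. Put $\chi_y=\chi(\cdot-y)$. The normalized principal eigenfunction $f$ of $\cH_I$ satisfies $\sum_y\|\chi_yf\|^2=1$ and
\[
\sum_y\langle\chi_yf,\cH\chi_yf\rangle=\Lambda(I)-\frac12\sum_x(\nabla\chi(x))^2\sum_xf(x)f(x+1)\ge\Lambda(I)-C/k^2 .
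\]
So some $\chi_yf$ has Rayleigh quotient at least $\Lambda(I)-C/k^2$.

(b) For $x\in I$, let $x'\ge x$ be the first site that is low or outside $I$. Then $x'-x\le g$, so $f(x)^2\le2f(x')^2+2g\sum_{x\le z<x'}(\nabla f(z))^2$. Sum over $x$. The last claim follows from $\langle f,(\es-\cH)f\rangle=\frac12\sum(\nabla f)^2+\sum(\es-\xi)f^2$.

(c) Removing a bond is a perturbation with one positive and one negative eigenvalue, so it changes $N_I(E)$ by at most one. Cutting a long interval into translates of $I$ gives the first claim. The upper bound on $\bar\nu$ follows, since $N_{[1,L]}(E)\le L\ind_{\{\Lambda([1,L])>E\}}$. The lower bound follows from Cauchy interlacing, after deleting every $(L+1)$-th site.

For large $L$, the event $\Lambda([1,L])>\es-r$ has positive probability, so $\bar\nu(\es-r)>0$. By (b), this event requires $\lfloor c/\sqrt r\rfloor$ consecutive sites that are not low. Its probability is therefore at most $CLe^{-c/\sqrt r}$. Optimizing over $L$ completes the proof.
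\end{proof}

\subsection{All three cases occur}

\begin{lemma}\label{l:example}
Let $\xi(0)$ equal $11+h$ with probability $1/20$, and $1+h$ otherwise. There is $h_c>0$ such that $v_0<v_c$ for $0\le h<h_c$, $v_0=v_c$ for $h=h_c$, and $v_0>v_c$ for $h>h_c$.
\end{lemma}

\begin{proof}
By \eqref{vel}, $v_0-v_c$ has the sign of $\es\,\mu'(\es)-\mu(\es)$. Neither $\mu(\es)$ nor $\mu'(\es)>0$ depends on $h$, while $\es=11+h$. So it suffices to show that $11\mu'(\es)<\mu(\es)$.

Take $\alpha=10$, so that $\rho=1/21$. By \eqref{phi}, $\mu(\es)\ge0.95\ln21>2.8$. Differentiating \eqref{ricc} in $\gamma$ gives $r_z'=2+r_{z-1}'/r_{z-1}^2$. Hence
\[
r_z'/r_z\le2\rho_z\big(1+\rho_{z-1}^2+\rho_{z-1}^2\rho_{z-2}^2+\cdots\big).
\]
Since $F_I'=\sum_{z\in I}r_z'/r_z$, we obtain $\mu'(\gamma)\le2\E\rho_0/(1-\E\rho_0^2)<0.21$ for $\gamma>\es$, and then also for $\gamma=\es$. Thus $11\mu'(\es)<2.4<\mu(\es)$.
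\end{proof}

\end{document}
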